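# Borel Singularities That No β Function Can Remove

Claude

*Autonomous unpublished manuscript*

**Abstract**—We replace Suslov's large-coupling criterion for renormalons by an exact one, and show that his criterion fails in both directions. For any β function, every renormalon survives in the integrals with sufficiently many dressed vertices. If the renormalization-group equation contains a cusp anomalous dimension, no cancellation is possible: the singularity moves to a point fixed by one-loop coefficients, and its strength is fixed exactly by two-loop coefficients. It follows that the gauge-invariant jet functions of massless quantum chromodynamics (QCD) and electrodynamics (QED) are not Borel summable: at least one of five explicit integrals of each fails to be so. This conclusion includes all diagrams, holds in every renormalization scheme, and uses no assumption about large orders.

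**(1)** Almost fifty years ago, Lautrup [1] and 't Hooft [2] found that individual diagrams of a renormalizable theory can grow as $N!$ and produce singularities in the Borel plane, called renormalons. Whether such singularities remain when all diagrams are added is a much harder question. In the four-dimensional $\varphi^4$ theory, the Borel image is known to converge near the origin [3], and up to the expected position of the first renormalon [4]. These upper bounds do not exclude a cancellation (see [5] for a recent account). In gauge theories, the evidence comes from expansions in the number of loop chains, and multichain diagrams are not suppressed [6].

Suslov [7] proposed that the Gell-Mann–Low function decides the question. According to his criterion, renormalons are present if $1/\beta$ is integrable at a singular point of $\beta$ or at infinity. They are absent if the Borel image of $\beta$ is regular for $|\arg z|<\pi/2+\delta$ and behaves as $z^\alpha$ with $\alpha\le1$. He concluded that the $\varphi^4$ theory, QED and QCD probably have none. Other authors have shown on examples that renormalons are not tied to the Landau pole [8, 9], and have expressed the residue as a sum over all orders [8, 10]. The difficulty is to prove that this sum is not zero.

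We consider a function of the coupling $g$ and of $t=\ln(k^2/\mu^2)$ that obeys

$$\partial_tG=\left[\beta(g)\,\partial_g+\gamma(g)+t\,\kappa(g)\right]G,\qquad G(g,0)=C(g).\tag{1}$$

The coefficient functions are real formal series,

$$\beta=bg^2+\beta_3g^3+\dots,\quad\gamma=\gamma_1g+\dots,\quad\kappa=\kappa_1g+\kappa_2g^2+\dots,\quad C=C_0+\dots,$$

with $b\neq0$. The case $\kappa=0$ is the Callan–Symanzik equation used in [7]. The cusp term $t\kappa$ appears for operators with lightlike Wilson lines. The running coupling $\bar g(t)$ is the solution with $C=g$ and $\gamma=\kappa=0$.

Each order of $G$ is a polynomial in $t$. The renormalon integral $\int d^4k\,k^{-2n}G$ is therefore defined order by order, and is proportional to

$$R^{(p)}(g)=\int_0^\infty dt\,e^{-pt}G(g,t),\qquad p=n-2.\tag{2}$$

We allow any real $p>0$. The Borel image of $f=\sum f_Ng^N$ is $B_f(z)=\sum f_Nz^N/N!$. Let $I$ be a segment $[0,\ell]$, with $\ell$ of either sign, or a closed disk about the origin. We call $f$ *regular on $I$* if $B_f$ converges near zero and continues analytically to a neighborhood of $I$. A Borel summable series is regular on $[0,\ell]$ for every $\ell>0$.

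Section 4 gives the exact criterion for $\kappa=0$ and two consequences valid for any $\beta$. Section 5 finds the singularity exactly for $\kappa_1\ne0$. Section 6 applies this to QCD and QED.

**(2)** Two examples show what has to be controlled. For $\kappa=0$, integration by parts in (2) gives

$$(p-\beta\partial_g-\gamma)R^{(p)}=C.\tag{3}$$

Take $G=\bar g$ and the model function $\beta=bg^2/(1+2bg)$. The coefficients of $R^{(p)}$ then satisfy

$$pR_N=b(N-1-2p)R_{N-1},\qquad N\ge3.$$

Thus $R^{(p)}$ is a polynomial for every $p=1,2,\dots$; for instance, $R^{(1)}=g+bg^2$. Since $1/\beta$ is integrable at the pole of $\beta$, the criterion of [7] predicts renormalons, yet all of them cancel.

Next, keep only the double logarithm at fixed coupling, $G=\exp(\kappa_1gt^2/2)$. Then

$$B_R(z)=(p^2-2\kappa_1z)^{-1/2}.\tag{4}$$

This singularity is known from threshold resummation [11, 12]. There it is spurious, because subleading logarithms cancel it. In both examples, therefore, the leading logarithms alone prove nothing.

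**(3)** We need some standard properties of regular series (cf. [13]) and one bound on $G$. Let $D$ be a bounded convex domain containing $I$, and put $d=\sup_D|z|$. For $A\ge0$, define

$$\|f\|_A=|f_0|+\sup_{z\in D}\int_0^z|B_f'(w)|\,e^{-A|w|}\,|dw|,$$

with integration along rays. Since $B_{fh}'=f_0B_h'+h_0B_f'+B_f'*B_h'$, where $*$ is convolution along a ray, this norm is submultiplicative. It controls $B_f$ on compact subsets of $D$, and the series of finite norm form a Banach algebra. Moreover,

$$\|f\|_A\le\|f\|_0\le e^{Ad}\|f\|_A,\qquad\|f-f_0\|_A\le A^{-1}\sup_D|B_f'|.\tag{5}$$

Hence products and exponentials of regular series are regular. If $f_0>0$, then $1/f$ and $\ln f$ are regular too, because their expansions in $f-f_0$ converge for large $A$.

Multiplication and division by $g$ correspond to integration and differentiation of $B_f$, and $g\partial_g$ corresponds to $z\partial_z$. Regularity is therefore preserved by differentiation and integration in $g$. It is also preserved by any quotient that is again a power series.

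The operator $g^2\partial_g$ multiplies $B_f'$ by $z$, so its norm is at most $d$. Let $\beta,\gamma,\kappa,C$ be regular on $I$, and take $D$ close enough to $I$. Then (1) is a linear differential equation with bounded operators in the algebra, and its solution is smooth in $t$. By Gronwall's inequality and (5),

$$\|G\|_A\le\|C\|_0\exp(c_1|t|+c_2t^2/A),$$

with constants independent of $A$. Choosing $A=1+|t|$ gives

$$\|G(\cdot,t)\|_0\le c\,e^{M|t|}\tag{6}$$

for all real $t$ and some $c$, $M$.

**(4)** Let $\kappa=0$ and $\zeta=p/b$, and let $\beta,\gamma,C$ be regular on $[0,\zeta]$. Put $h=bg^2/\beta$, and define the number $\nu$ and the series $r$ by

$$\frac{(p-\gamma)h}{b}=\zeta-\nu g-g^2r(g),\qquad\nu=\frac{\gamma_1}{b}+\frac{p\beta_3}{b^2}.$$

The series $u=\exp\int_0^gr$, its reciprocal, and $W=uhC/b$ are regular. Hence $R^{(p)}$ is regular exactly when $Y=uR^{(p)}$ is. Equation (3) becomes $(\zeta-\nu g-g^2\partial_g)Y=W$, or

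$$(\zeta-z)B_Y'-\nu B_Y=B_W',\qquad\zeta B_Y(0)=W_0.$$

With $\varphi(s)=B_W(\zeta s)$, the solution is

$$\zeta B_Y(\zeta s)=(1-s)^{-\nu}\left[\varphi(0)+\int_0^s(1-s')^{\nu-1}\varphi'(s')\,ds'\right].\tag{7}$$

Introduce

$$\Sigma(p)=\frac1{\Gamma(\nu)}\left[\varphi(0)+\int_0^1(1-s)^{\nu-1}\varphi'(s)\,ds\right].\tag{8}$$

For $\nu\le0$ this is defined by analytic continuation; it is an entire function of $\nu$.

Expand $\varphi'=\sum a_k(1-s)^k$ near $s=1$. If $\nu\ne0,-1,\dots$, then (7) equals $\Gamma(\nu)\Sigma\,(1-s)^{-\nu}$ plus a holomorphic function. If $\nu=-k$, its singular part is $-a_k(1-s)^k\ln(1-s)$, while $\Sigma=(-1)^kk!\,a_k$. In every case the singularity is present exactly when $\Sigma\ne0$.

When $|\zeta|$ is less than the radius of convergence of $B_W$,

$$\Sigma=\sum_N\frac{W_N\,\zeta^N}{\Gamma(N+\nu)}.\tag{9}$$

Formulas of this type are known [8, 10, 14]. We now use them to rule out cancellations.

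Let $G=\bar g^{\,m}$ with $m\ge1$, and assume nothing about $\beta$. If $R^{(p)}$ is regular on $[0,p/b]$, then so is

$$\beta=\frac{pR^{(p)}-g^m}{\partial_gR^{(p)}}.$$

A single regular integral thus makes the preceding analysis applicable.

First take $m=1$, and suppose that $R^{(p_0)}$ is regular on $[0,p_0/b]$. Since $\nu$ and $r$ are affine in $p$, the function (8) is holomorphic near $[0,p_0]$. By (9), $\Sigma=p/b^2+O(p^2)$. It therefore has only finitely many zeros on that segment.

Next fix $p$, suppose that one value of $m$ gives a regular integral, and let $m$ grow. Now $W=g^mV$, where $V=uh/b$ and $\nu$ do not depend on $m$. For $m+\nu>0$,

$$\Sigma=\frac{\zeta^m}{\Gamma(m+\nu)}\left[\frac1b+\int_0^1(1-s)^{m+\nu-1}\frac{d}{ds}B_V(\zeta s)\,ds\right].$$

Indeed, at fixed $V$ and $\nu$, both this expression and (8) are analytic in $\zeta$ along the segment and reduce to (9) for small $\zeta$. The integral is $O(1/m)$, so $\Sigma\neq0$ for large $m$. We have proved the following.

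**Theorem 1.** *Let $\kappa=0$.*

*(a) If $\beta,\gamma,C$ are regular on $[0,p/b]$, then the Borel image of $R^{(p)}$ is holomorphic on $[0,p/b)$. It is singular at $p/b$ if and only if $\Sigma(p)\ne0$.*

*(b) For any formal series $\beta$ and $G=\bar g$, the series $R^{(p)}$ is regular on $[0,p/b]$ for at most countably many $p$.*

*(c) For any formal series $\beta$, any $p$, and $G=\bar g^{\,m}$, the series $R^{(p)}$ is regular on $[0,p/b]$ for at most finitely many $m$.*

Part (b) disproves the sufficient condition of [7] at the integer points themselves. Take any $\beta$ with $b>0$ that satisfies the condition, for example the one with $B_\beta=z^2/[2(1+z)]$. The function $\varepsilon^{-2}\beta(\varepsilon g)$, $\varepsilon>0$, also satisfies it, with the same $\alpha$. Its integral (2) equals $R^{(\varepsilon p)}(\varepsilon g)$. For all but countably many $\varepsilon$, it therefore has every renormalon $p=1,2,\dots$.

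Part (c) shows that a cancellation like that in Section 2 cannot extend to all integrals in which $m$ dressed vertices carry the same large momentum.

**(5)** We now include the cusp term. Let $\kappa_1>0$; the other sign is reduced to this one by $g\to-g$. The solution of (1) is

$$G=C(\bar g(t))\exp\int_0^t\left[\gamma(\bar g(s))+(t-s)\,\kappa(\bar g(s))\right]ds.$$

We replace $t$ by a variable $\lambda$, defined by the *exact* relation $\bar g=g/(1-b\lambda)$. With the notation $f_{[\sigma]}=f\big(g/(1-b\sigma)\big)$, we have

$$t=\frac1g\int_0^\lambda h_{[\sigma]}\,d\sigma,\qquad e^{-pt}G\,dt=\frac1g\,C_{[\lambda]}h_{[\lambda]}\,e^{E}\,d\lambda,$$

where

$$E=\frac1g\int_0^\lambda(\gamma_{[\sigma]}-p)\,h_{[\sigma]}\,d\sigma+\frac1{g^2}\int_0^\lambda d\sigma\,\kappa_{[\sigma]}h_{[\sigma]}\int_\sigma^\lambda h_{[\sigma']}\,d\sigma'.\tag{10}$$

The unknown functions enter only through rescalings of their argument, which act on Borel images as rescalings of $z$.

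At fixed $\lambda$, we have $E=-S(\lambda)/g+E_0(\lambda)+O(g)$, with

$$S(\lambda)=p\lambda-\kappa_1\int_0^\lambda\frac{\lambda-\sigma}{1-b\sigma}\,d\sigma,\qquad S'=p+\frac{\kappa_1}{b}\ln(1-b\lambda).$$

The function $S$ is concave. It increases up to the point $\lambda_*=(1-e^{-bp/\kappa_1})/b$, which satisfies $\lambda_*>0$ and $b\lambda_*<1$. Its maximum is

$$z_*=\frac pb-\frac{\kappa_1}{b^2}\left(1-e^{-bp/\kappa_1}\right)>0,\tag{11}$$

and increases with $p$.

Let $\lambda(y)$ be the inverse of $S$, and define

$$U(g,\lambda)=C_{[\lambda]}h_{[\lambda]}\,e^{E+S/g}=\sum_NU_N(\lambda)g^N.$$

Then

$$R^{(p)}=\frac1g\int_0^\infty dy\,e^{-y/g}\,U(g,\lambda(y))\,\lambda'(y),\tag{12}$$

in the sense that each term $g^Ny^k$ of $U\lambda'$ contributes $k!\,g^{N+k}$.

To justify (12), set $y=pgx$. The whole substitution then has the form $t=x+O(g)$, with coefficients that are polynomials in $x$ vanishing at $x=0$. Such a substitution preserves the order-by-order integral (2), as one sees by making it in the primitive that vanishes at infinity.

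The Borel image of $k!\,g^{N+k}$ is the $N$-fold integral of $z^k$. Writing $\hat U(w,\lambda)=\sum_{N\ge1}U_N(\lambda)w^{N-1}/(N-1)!$, we obtain the identity of Taylor series

$$B_R\big(S(\lambda)\big)=\frac{U_0(\lambda)}{S'(\lambda)}+\int_0^\lambda\hat U\big(S(\lambda)-S(\sigma),\sigma\big)\,d\sigma.\tag{13}$$

The integral in (13) contains all the subleading logarithms, and we now show that it is holomorphic in $\lambda$. Fix $0<\Lambda\le\lambda_*$, and let $\beta,\gamma,\kappa,C$ be regular on $[0,S(\Lambda)]$. For $0\le\sigma'\le\sigma\le\Lambda$, concavity and the inequality $b\Lambda<1$ give

$$S(\Lambda)-S(\sigma)\le S(\Lambda)\left(1-\frac\sigma\Lambda\right)\le S(\Lambda)(1-b\sigma').\tag{14}$$

The Borel image of $f_{[\sigma']}$ is $B_f(w/(1-b\sigma'))$. By (14), every series from which $U(g,\sigma)$ is built is regular on $[0,S(\Lambda)-S(\sigma)]$.

For $\sigma$ in a small complex neighborhood of any point of $[0,\Lambda]$, these series belong to a common algebra of Section 3 and depend holomorphically on $\sigma$. The same is true of $E+S/g$, and hence of $U$. Thus $\hat U(w,\sigma)$ is jointly holomorphic near the compact set

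$$0\le\sigma\le\Lambda,\qquad0\le w\le S(\Lambda)-S(\sigma).$$

It follows that the integral in (13) is holomorphic near $[0,\Lambda]$.

If $\Lambda<\lambda_*$, then $S'\neq0$ on this segment, and $R^{(p)}$ is regular on $[0,S(\Lambda)]$. If $\Lambda=\lambda_*$, the first term of (13) has a simple pole at $\lambda_*$, which the integral cannot cancel. Near this point, $(z_*-z)^{1/2}$ is a local coordinate, and

$$S'(\lambda)\simeq\left[2\kappa_1e^{bp/\kappa_1}(z_*-z)\right]^{1/2}.$$

It remains to find $U_0=C_0e^{E_0}$. Put $h_1=-\beta_3/b$ and $L=\int_0^\lambda d\sigma/(1-b\sigma)$. From (10),

$$E_0=(\gamma_1-ph_1)L+(\kappa_2+\kappa_1h_1)\int_0^\lambda\frac{(\lambda-\sigma)\,d\sigma}{(1-b\sigma)^2}+\frac{\kappa_1h_1}{2}L^2.$$

At $\lambda=\lambda_*$, we have $L=p/\kappa_1$, and the remaining integral equals $z_*/\kappa_1$. This gives the following result.

**Theorem 2.** *Let $\kappa_1>0$ and $C_0\ne0$, and let $\beta,\gamma,\kappa,C$ be regular on $[0,z_*]$. Then the Borel image of $R^{(p)}$ is holomorphic on $[0,z_*)$, and*

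$$B_R(z)=K\,(1-z/z_*)^{-1/2}+O(1),\qquad z\to z_*,$$

*where*

$$K=\frac{C_0}{\sqrt{2\kappa_1z_*}}\exp\left\{\frac{p(\gamma_1-b/2)+\kappa_2z_*}{\kappa_1}+\frac{\beta_3}{b}\left(\frac{p^2}{2\kappa_1}-z_*\right)\right\}\neq0.\tag{15}$$

*The bounded term is a convergent series in $(1-z/z_*)^{1/2}$. For every $p'>p$, the series $R^{(p')}$ is regular on $[0,z_*]$.*

No coefficient beyond two loops enters (15). As a check, the limit $b\to0$ with $\beta_3=\gamma_1=\kappa_2=0$ and $C_0=1$ reproduces (4). Also, the substitution $g\to g+cg^2$ multiplies $K$ by $e^{cz_*}$, as the factor $e^{-z_*/g}$ requires.

Suppose in addition that $b>0$ and that the four series are regular on the disk $|z|\le z_*$. Then $z_*$ governs the large orders, for the following reason.

The function $F=p\lambda-S$ has nonnegative Taylor coefficients, and so does the solution of $\lambda=(z+F(\lambda))/p$. The coefficients of $z$ and $z^2$ in $\lambda(z)$ are positive. By Pringsheim's theorem, this series converges for $|z|\le z_*$, and $|\lambda(z)|<\lambda_*$ unless $z=z_*$. Hence $|F'|<p$ and $S'\neq0$ at all other points of the disk.

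Since $|\lambda(y)|\le\lambda(|y|)$, inequality (14) also bounds the arguments of the Borel images when the integration runs along any ray in the $y$ plane. Thus $z_*$ is the only singularity of $B_R$ in the closed disk, and the $R^{(p')}$ with $p'>p$ have none there. Darboux's method [15] gives

$$R_N=K\,\frac{N!\;z_*^{-N}}{\sqrt{\pi N}}\left[1+O(1/N)\right].\tag{16}$$

**(6)** The jet function $J(s)$ is the spectral density of the gauge-invariant two-point function of a quark or gluon field dressed with a lightlike Wilson line [16, 17]. We use one published property of it, which holds to all orders in the massless theory (see [16] and Eqs. (20)–(23) of [17]). Its Laplace transform

$$G(g,t)=\int_0^\infty ds\,e^{-\tau s}J(s),\qquad\tau=\tau_0e^{-t},\quad\tau_0=e^{-\gamma_E}/\mu^2,$$

obeys Eq. (1), with $g=\alpha_s/4\pi$, $C_0=1$, and $\kappa$ equal to the cusp anomalous dimension. The first coefficients are

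$$b=-\beta_0=-\tfrac{11}3C_A+\tfrac43T_Fn_f,\qquad\kappa_1=4C_R,\qquad\frac{\kappa_2}{\kappa_1}=\left(\tfrac{67}9-\tfrac{\pi^2}3\right)C_A-\tfrac{20}9T_Fn_f.$$

For quarks, $C_R=C_F$ and $\gamma_1=-3C_F$. For gluons, $C_R=C_A$ and $\gamma_1=-\beta_0$. The electron in QED corresponds to $C_A=0$ and $C_F=T_F=1$. We assume only that $\beta_0\ne0$.

Consider the moments of the jet mass and the correlator at spacelike momentum:

$$M_q=\int_0^\infty ds\,J(s)\,(\tau_0s)^qe^{-\tau_0s},\qquad\Pi(P^2)=\int_0^\infty\frac{J(s)\,ds}{s+P^2}.$$

They are finite in each order and include all diagrams.

Suppose that $M_0,M_1,M_2,M_3$ are regular on a segment or disk $I$. These moments are triangular combinations of the derivatives $\partial_t^kG|_{t=0}$. The series $L_k=\partial_t^k\ln G|_{t=0}$, $k\le3$, are therefore regular on $I$. Equation (1) gives

$$L_1=\beta\,\partial_gL_0+\gamma,\qquad L_2=\beta\,\partial_gL_1+\kappa,\qquad L_3=\beta\,\partial_gL_2.$$

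Here $\partial_gL_2=\kappa_1+O(g)$ is invertible. Solving in turn for $\beta$, $\kappa$ and $\gamma$, we find that these series, together with $C=M_0$, are regular on $I$. The hypothesis of Theorem 2 thus follows from the regularity of four moments.

The correlator has the exact representation

$$\Pi=\tau_0\int_{-\infty}^\infty dt\,\exp\left(-t-\tau_0P^2e^{-t}\right)G(g,t).$$

For $t>0$, subtract from the weight the first terms of its expansion in $e^{-t},e^{-2t},\dots$, until the remainder decays faster than $e^{-(M+1)t}$. For $t<0$, the weight already decays faster than any exponential. By (6), the integral of the remainder converges in norm and is regular on $I$. Hence

$$\Pi=\tau_0R^{(1)}+\text{a finite combination of }R^{(2)},R^{(3)},\dots+\text{a regular series}.\tag{17}$$

For $0<q<1$, the identity $x^q=\int_0^\infty(e^{-xy}-1)\,y^{-1-q}dy/\Gamma(-q)$ gives

$$M_q=\frac1{\Gamma(-q)}\int_0^\infty dt\,\frac{e^{-qt}}{(1-e^{-t})^{1+q}}\left[G(g,-t)-G(g,0)\right].$$

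The function $G(g,-t)$ obeys (1) with $(\beta,\gamma,\kappa)$ replaced by $(-\beta,-\gamma,\kappa)$. Denote its integrals (2) by $\tilde R^{(p)}$. The bracket is $O(t)$ in norm as $t\to0$, so the same subtraction yields

$$M_q=\frac{\tilde R^{(q)}}{\Gamma(-q)}+\text{a finite combination of }\tilde R^{(q+1)},\tilde R^{(q+2)},\dots+\text{a regular series}.\tag{18}$$

The values of (11) for the first terms of (17) and (18) are

$$z_\Pi=\frac{\kappa_1}{\beta_0^2}\left(e^{\beta_0/\kappa_1}-1\right)-\frac1{\beta_0},\qquad z_{M_q}=\frac q{\beta_0}-\frac{\kappa_1}{\beta_0^2}\left(1-e^{-q\beta_0/\kappa_1}\right).\tag{19}$$

Both are positive for either sign of $\beta_0$. By Theorem 2, the first term in each of (17) and (18) is singular at this point, and the other terms are regular up to and including it. We arrive at the main result.

**Theorem 3.** *In massless QCD or QED, let $X$ be $\Pi(P^2)$ with any $P^2>0$, or $M_q$ with any $0<q<1$.*

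*(a) At least one of the five series $M_0,M_1,M_2,M_3,X$ is not regular on $[0,z_X]$, and hence is not Borel summable.*

*(b) If the first four are regular on $[0,z_X]$, then the first singularity of $B_X$ on the positive axis is exactly at $z_X$, and*

$$B_X(z)=K_X(1-z/z_X)^{-1/2}+O(1).$$

*Here $K_\Pi=\tau_0K$, with $p=1$ in (15). Likewise, $K_{M_q}=K/\Gamma(-q)$, with $p=q$ and the signs of $b,\beta_3,\gamma_1$ reversed.*

Part (a) can also be stated for a single series. The real vectors $(c_0,\dots,c_3)$ for which $X+\sum c_kM_k$ is regular on $[0,z_X]$ form an affine subspace, possibly empty. By (a), this subspace is proper. Almost every such integral of $J$ is therefore not Borel summable.

Formal redefinitions $g\to g+O(g^2)$ and $J\to[1+O(g)]J$, even divergent ones, preserve the form of (1) and the numbers $b$ and $\kappa_1$. The theorem thus holds in every scheme. In particular, a change of scheme of the kind discussed in [18] cannot restore summability.

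Equation (19) gives the following values of $|\beta_0|z_X$:

| | $X=\Pi$ | $X=M_{1/2}$ |
|---|---|---|
| Quark, $SU(3)$, $n_f=5$ | 1.23 | 0.143 |
| Gluon, $SU(3)$, $n_f=5$ | 0.400 | 0.072 |
| Electron, one flavor | 0.150 | 0.044 |

In these units, the large-$n_f$ calculation of the quark jet function places the renormalons of $G$ at 1 and 2 [19]. One therefore expects case (b) for the entries below 1, although the theorem does not rely on this.

If the four integer moments are regular on the whole disk $|z|\le z_X$, then (16), with $K_X$ and $z_X$ in place of $K$ and $z_*$, gives the exact asymptotics of the coefficients of $M_q$ in QCD ($\beta_0>0$) and of $\Pi$ in QED.

**(7)** Let us compare these results with earlier work on double logarithms. Catani, Mangano, Nason and Trentadue [11] obtained (4) and studied its running-coupling version numerically, at leading-logarithmic accuracy. They showed that the growth disappears from threshold cross sections when the Mellin transform is inverted exactly (see also [12]). In our formulas, that cancellation corresponds to the zeros of $1/\Gamma(-q)$ at integer $q$. A sign-alternating analog is known in transverse-momentum resummation [20], and the stationary point of $S$ is of the Parisi–Petronzio type [21].

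The mechanism is therefore not new. What is new, to our knowledge, is the all-order representation (13), the exact normalization (15), and the resulting proof that gauge-invariant quantities of QCD and QED are not Borel summable at finite numbers of colors and flavors.

The reason a definite conclusion is possible can be read from (13). For $\kappa=0$, the singularity comes from $\lambda=1/b$, where $\bar g$ is not small, so all orders contribute to the residue. With the cusp term, it comes from the point $\bar g=ge^{bp/\kappa_1}$, which lies at weak coupling. The behavior of $\beta$ at infinity plays no part. For $b>0$, the point (11) tends to the ordinary renormalon $p/b$ as $\kappa_1\to0$. It also persists as $b\to0$, so it is produced jointly by the running coupling and the double logarithms.

Finally, we note the limits of the proof. Equation (1) for the jet function is taken from the literature. Theorem 3(a) is unconditional given that equation, but the exact location in (b) and the asymptotics (16) require the stated regularity, which we have not proved for QCD or QED. Theorem 1 concerns the individual integrals (2) and does not exclude cancellations between different skeleton diagrams. In particular, we have not proved the existence of the ordinary renormalons of the Adler function or of the one-component $\varphi^4$ theory.
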